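\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Crepant resolutions and derived equivalences without flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
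\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The Bondal--Orlov--Kawamata conjecture predicts that two crepant resolutions of a variety $Z$ are derived equivalent, linearly over $Z$. For toric resolutions that are projective over $Z$, one proves this by factoring the birational map into flops. Without projectivity such a factorization can fail to exist. We prove the conjecture for toric and toroidal crepant resolutions that are projective only locally on $Z$, in every dimension, and more generally for compositions of such morphisms. This includes resolutions that admit no toric flop, and resolutions of an affine toric variety coming from Santos's disconnected flip graph. The proof rests on an extension lemma: compatible equivalences over the proper faces of a cone extend over the cone.
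\end{abstract}

\maketitle

\section{Introduction}

A crepant resolution is rarely unique, but its derived category is expected to be. This is the conjecture of Bondal--Orlov \cite{BO} and Kawamata \cite{Ka-DK}. In the form recorded by Van den Bergh \cite[Conjecture 1.2]{VdB-ICM}, it says that two crepant resolutions of a normal Gorenstein variety $Z$, by schemes or Deligne--Mumford stacks, have derived categories that are equivalent linearly over $Z$.

The known toric case concerns resolutions that are projective over $Z$. Two of these are joined by flops, and each flop gives an equivalence. Other toric resolutions are abundant, and for them the first step is false: Santos \cite{Sa00, Sa05} found triangulations that are not joined by flips. The failure already occurs for resolutions that are projective over every affine toric chart of $Z$. In that case there is an equivalence over each chart. It depends on the chosen sequence of flops, so the local equivalences need not agree on overlaps. We show that they can always be changed so that they do.

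\subsection{Main Result}

We work over $\C$. The input is a cone complex with marked lattice points, together with a variety whose singularities it describes.

\subsubsection{The combinatorial setup}
A \emph{marked cone} $\sigma$ consists of a lattice $N_\sigma$, a full-dimensional strictly convex cone $\sigma\subset N_\sigma\otimes\R$, and a finite set $A_\sigma\subset N_\sigma$ that generates the cone. We impose the Calabi--Yau condition: some linear function $\psi$ equals $1$ on $A_\sigma$. A face $\tau\le\sigma$ is a marked cone, with the induced lattice and $A_\tau=A_\sigma\cap\tau$.

A \emph{marked complex} $\Delta$ is a finite fan, or more generally a finite conical polyhedral complex in the sense of \cite{KKMS}, whose cones are marked compatibly with passing to faces.

A \emph{triangulation} $T$ of $\sigma$ is a collection of linearly independent subsets of $A_\sigma$, closed under taking subsets, whose cones form a fan with support $\sigma$. It need not use every marked point. It is \emph{regular} if its maximal cones are the domains of linearity of a convex function. A triangulation $\Sigma$ of $\Delta$ is a family of triangulations $\Sigma|_\sigma$, compatible with restriction to faces.

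\subsubsection{The geometric setup}\label{ss:geom}
Let $U_\sigma$ be the affine toric variety of $\sigma$, with torus $\T_\sigma$, and put
$$ \cA_\sigma=[U_\sigma/\T_\sigma]. $$
A face $\tau\le\sigma$ gives an open substack $\cA_\tau\subset\cA_\sigma$. In particular $\cA_0=\Spec\C$ is a dense open point. These stacks glue to the \emph{Artin fan} $\cA_\Delta$.

For a finite set $I$, put $\cM_I=[\C^I/(\C^*)^I]$. The map $\Z^{A_\sigma}\to N_\sigma$, $e_a\mapsto a$, induces $\cM_{A_\sigma}\to\cA_\sigma$. A triangulation $T$ of $\sigma$ defines the open substack
$$ \cA_T=\big\{x\in\cM_{A_\sigma}:\ \{a: x_a=0\}\in T\big\}. $$
The preimage of $\cA_\tau$ in $\cA_T$ is $\cA_{T|_\tau}$. So a triangulation $\Sigma$ of $\Delta$ gives a morphism $\cA_\Sigma\to\cA_\Delta$.

Now suppose that the primitive generators of the rays of $\Delta$ are marked. Let $Z$ be a variety with a smooth morphism $q:Z\to\cA_\Delta$, and define
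\begin{equation}\label{eq:X}
\cX_\Sigma=Z\times_{\cA_\Delta}\cA_\Sigma .
\end{equation}
This is a smooth Deligne--Mumford stack, and $\cX_\Sigma\to Z$ is a crepant resolution.

The basic case is a Gorenstein toric variety $Z$ with fan $\Delta$. Here $q$ is the quotient by the torus, and we mark all lattice points with $\psi=1$. The $\cX_\Sigma$ are then exactly the toric crepant resolutions of $Z$, by varieties or by the stacks of \cite{BCS}. Toroidal varieties and nondegenerate hypersurfaces are discussed in the appendix.

We call $\cX_\Sigma$ \emph{locally projective} if each $\Sigma|_\sigma$ is regular. For toric $Z$ this says that the coarse space is projective over each affine toric chart.

\subsubsection{Statement of Results}
Call a triangulation of $\sigma$ \emph{standard} if its category of quasi-coherent sheaves is equivalent, linearly over $\cA_\sigma$, to that of a regular triangulation (Definition \ref{d:standard}). Any triangulation joined by flips to a regular one is standard. The first result concerns a single cone. All equivalences in it are normalized to be the identity over the open point.

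\begin{theo}[Lemma \ref{l:main}]
Let $T$ and $T'$ be standard triangulations of $\sigma$. Every compatible family of linear equivalences between $\cA_T$ and $\cA_{T'}$ over the proper faces of $\sigma$ extends to a linear equivalence over $\sigma$.
\end{theo}

Applying this to one cone after another, and gluing kernels, gives the main theorem.

\begin{theo}[Theorem \ref{t:main}]
Let $\Sigma$ and $\Sigma'$ be triangulations of $\Delta$ that are standard on every cone. Then there is a $Z$-linear Fourier--Mukai equivalence
$$ D^b\Coh(\cX_\Sigma)\simeq D^b\Coh(\cX_{\Sigma'}). $$
In particular, this holds for any two locally projective resolutions.
\end{theo}

The theorem can be iterated, and it then gives new equivalences even when $Z$ is affine.

\begin{theo}[Corollary \ref{c:tower}]
The same conclusion holds if each of $\Sigma$ and $\Sigma'$ is obtained from $\Delta$ by a sequence of subdivisions, each regular on every cone of the preceding one.
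\end{theo}

These results do not cover all toric crepant resolutions. We do not know whether every triangulation of a single cone is standard. The main theorem reduces the toric and toroidal cases considered here to that question. Corollary \ref{c:baues} shows that a smallest counterexample would have a disconnected poset of subdivisions.

\subsection{Related Work}
The equivalence for a toric or toroidal flop is due to Kawamata \cite{Ka-log}. For a circuit, the description by a window of line bundles appears in Van den Bergh \cite{VdB-NCCR}. General window equivalences were constructed in \cite{Se, HL, BFK}, and the torus-equivariant toric case is treated in \cite{CIJS}. Together with the connectedness of the graph of regular triangulations \cite[Chapter 7]{GKZ}, these works prove the conjecture for toric resolutions that are projective over $Z$. They reach a non-projective resolution only when it is joined to a projective one by flops. \v{S}penko and Van den Bergh \cite{SVdB} discuss tilting bundles for some non-regular triangulations in dimension three.

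Compositions of flop functors around a loop are in general nontrivial; see Donovan \cite{Do} for higher-dimensional examples. This is why local equivalences do not glue automatically. For quasi-symmetric weights the windows of Halpern-Leistner and Sam \cite{HLS} treat all chambers at once. We make no assumption on the weights, and we use no relations among flop functors.

Kite and Segal \cite{KS} compare the wall-crossings of a toric problem with those of its faces. Huang and Zhou \cite{HZ} use this comparison in a recursion over faces that determines multiplicities. The proof of Lemma \ref{l:main} is also a recursion over faces, with autoequivalences in place of numbers. Its pattern of successive corrections is that of Moore's proof that simplicial groups satisfy the Kan condition \cite[\S 17]{May}. The gluing of complexes with no negative self-extensions goes back to \cite[\S 3.2]{BBD}. The use of locally acyclic orientations to block flips is due to Santos \cite{Sa00, Sa05}.

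\subsection{Outline}
Section \ref{s:cone} treats one cone. We define a groupoid of triangulations, show how to extend its morphisms from a face, and prove the main lemma. In Section \ref{s:global} we glue and prove the theorems. Both sections end with examples. The appendix describes the varieties $Z$ to which the results apply.

\section{A single cone}\label{s:cone}

\subsection{Linear equivalences}
Write $D(X)$ for the stable $\infty$-category of quasi-coherent complexes on a stack $X$. Fiber products are derived. A stack is \emph{perfect} if it has affine diagonal and $D(X)$ is the ind-completion of its perfect complexes. We use the following results of Ben-Zvi, Francis and Nadler \cite[Theorem 1.2 and \S 3.3]{BFN}. The quotient of a quasi-affine variety by a torus is perfect. Fiber products of perfect stacks are perfect. For morphisms $X\to B\leftarrow X'$ of perfect stacks,
\begin{equation}\label{eq:BFN}
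D(X)\otimes_{D(B)}D(X')\simeq D(X\times_BX')\simeq\Fun_{D(B)}(D(X),D(X')).
\end{equation}
The last term consists of colimit-preserving $D(B)$-linear functors, which we call \emph{$B$-linear}. The second equivalence sends a kernel to its integral transform.

By \eqref{eq:BFN}, a $B$-linear equivalence $D(X)\to D(X')$ has a \emph{base change} along any morphism $B'\to B$ of perfect stacks. It is a $B'$-linear equivalence
$$ D(B'\times_BX)\to D(B'\times_BX'), $$
and its kernel is the pullback of the original kernel. A $B$-linear equivalence is also $B''$-linear for any morphism $B\to B''$.

\subsection{The groupoid of triangulations}

\begin{definition}
The groupoid $\cG_\sigma$ has the triangulations of $\sigma$ as objects. A morphism $T\to T'$ is an isomorphism class of $\cA_\sigma$-linear equivalences $D(\cA_T)\to D(\cA_{T'})$ whose base change to the open point is isomorphic to the identity of $D(\Spec\C)$.
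\end{definition}

Base change to a face $\tau\le\sigma$ defines a functor
$$ r_\tau:\cG_\sigma\to\cG_\tau,\qquad T\mapsto T|_\tau . $$
We have $r_\rho r_\tau=r_\rho$ for $\rho\le\tau$. The groupoid $\cG_0$ has one object and one morphism.

\begin{definition}\label{d:standard}
A triangulation of $\sigma$ is \emph{standard} if it is isomorphic in $\cG_\sigma$ to a regular triangulation.
\end{definition}

Regular triangulations restrict to regular triangulations of faces. Applying $r_\tau$, we see that the same holds for standard ones.

\subsection{Joins}\label{ss:join}
Let $\tau$ be a marked cone with $N_\tau\subset N_\sigma$ and $A_\tau\subset A_\sigma$. It need not be a face of $\sigma$. Let $\cS$ be a set of pairs $(J,\kappa)$ with $J\subset A_\sigma\setminus A_\tau$ and $\kappa\le\tau$. Assume that $\cS$ is closed under replacing $J$ by a subset and $\kappa$ by a face. For a triangulation $T$ of $\tau$, put
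$$ \cS(T)=\{J\cup I:\ (J,\kappa)\in\cS,\ I\in T|_\kappa\}. $$
We call $\cS$ a \emph{join pattern} from $\tau$ to $\sigma$ if $\cS(T)$ is a triangulation of $\sigma$ for every $T$.

\begin{lemma}\label{l:join}
A join pattern induces a functor $\cG_\tau\to\cG_\sigma$ that sends $T$ to $\cS(T)$.
\end{lemma}

\begin{proof}
Consider the open substack
$$ \cY_\cS=\bigcup_{(J,\kappa)\in\cS}\cM_J\times\cA_\kappa\ \subset\ \cM_{A_\sigma\setminus A_\tau}\times\cA_\tau . $$
It is the quotient of a quasi-affine variety by a torus, so it is perfect. The projection $\cY_\cS\to\cA_\tau$ is smooth. The addition map $\Z^{A_\sigma\setminus A_\tau}\oplus N_\tau\to N_\sigma$ gives a second morphism $\cY_\cS\to\cA_\sigma$. By the definition of $\cS(T)$,
$$ \cY_\cS\times_{\cA_\tau}\cA_T=\cA_{\cS(T)} $$
as open substacks of $\cM_{A_\sigma}$. The morphism $\cA_{\cS(T)}\to\cA_\sigma$ factors through $\cY_\cS$.

Given a morphism $T\to T'$ in $\cG_\tau$, take its base change along $\cY_\cS\to\cA_\tau$ and regard the result as $\cA_\sigma$-linear. This respects composition. The preimage in $\cY_\cS$ of the open point of $\cA_\sigma$ is the open point of $\cY_\cS$, which maps to the open point of $\cA_\tau$. So the normalization is preserved.
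\end{proof}

\subsection{Circuits and flips}
This subsection recalls known results, with the linearity that we need.

Let $C\subset A_\sigma$ be a \emph{circuit}, that is, a minimal linearly dependent set. Let $\sum_{a\in C}c_aa=0$ be a primitive integral relation, and put $C_\pm=\{a:\pm c_a>0\}$. Applying $\psi$ to the relation gives
$$ \eta:=\sum_{a\in C_+}c_a=-\sum_{a\in C_-}c_a>0 . $$
Let $\tau_C$ be the cone generated by $C$, with marking $C$ and lattice $\Z C\cong\Z^C/\Z c$. It has exactly two triangulations,
$$ T_\pm=\{I\subset C:\ C_\pm\not\subset I\}. $$
Its proper faces are generated by the subsets of $C$ that contain neither $C_+$ nor $C_-$.

\begin{lemma}[cf.\ \cite{VdB-NCCR, Ka-log, Se}]\label{l:circuit}
The triangulations $T_+$ and $T_-$ are isomorphic in $\cG_{\tau_C}$.
\end{lemma}

\begin{proof}
For $\chi\in\Z^C$ let $\cO(\chi)$ be the corresponding line bundle on $\cM_C$. Let $\cW\subset D(\cM_C)$ be generated under shifts and colimits by the $\cO(\chi)$ with $0\le\chi\cdot c<\eta$. The category $D(\cA_{\tau_C})$ is generated by the line bundles of characters. These pull back to the $\cO(\chi)$ with $\chi\cdot c=0$. Hence $\cW$ is a $D(\cA_{\tau_C})$-submodule, and the two restriction functors $\cW\to D(\cA_{T_\pm})$ are linear. We show that they are equivalences.

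The stack $\cA_{T_+}$ is the complement of the locus $\{x_a=0\text{ for all }a\in C_+\}$. The local cohomology of $\C[x_a:a\in C]$ along this locus has a basis of monomials $x^m$, with $m_a\le-1$ on $C_+$ and $m_a\ge0$ on $C_-$. These satisfy $m\cdot c\le-\eta$. So restriction is fully faithful on the generators of $\cW$.

The Koszul complex of $(x_a)_{a\in C_+}$ is exact on $\cA_{T_+}$. After twisting by $\cO(\chi)$, the weights of its terms, paired with $c$, range from $\chi\cdot c-\eta$ to $\chi\cdot c$. Each extreme value occurs once. By induction, the images of the generators of $\cW$ generate every $\cO(\chi)$. These in turn generate $D(\cA_{T_+})$, since this stack is the quotient of a quasi-affine variety by $(\C^*)^C$. Thus restriction takes compact generators fully faithfully to compact generators, and is an equivalence. The argument for $T_-$ is the same.

The resulting equivalence $D(\cA_{T_+})\to D(\cA_{T_-})$ sends $\cO$ to $\cO$. It is therefore the identity over the open point.
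\end{proof}

Suppose that a triangulation $T$ of $\sigma$ contains $T_+$, and that the simplices $C\setminus\{a\}$, for $a\in C_+$, all have the same link $L$ in $T$. Then every simplex of $T$ containing $C_-$ belongs to the join $T_+*L$. Indeed, the maximal simplices containing $C_-$ are connected through walls containing $C_-$. The neighbor of $(C\setminus\{a\})\cup J$ across such a wall either contains $C\setminus\{a\}$, or equals $(C\setminus\{b\})\cup J$ for some $b\in C_+$.

The \emph{flip} of $T$ along $C$ is the triangulation
$$ T'=\{S\in T: C_-\not\subset S\}\ \cup\ (T_-*L). $$
Any two regular triangulations are joined by flips, since they are vertices of the secondary polytope, whose edges are flips \cite[Chapter 7, \S\S 1--2]{GKZ}.

\begin{proposition}\label{p:flip}
Triangulations of $\sigma$ that differ by a flip are isomorphic in $\cG_\sigma$. Consequently any two standard triangulations are isomorphic, and a triangulation joined by flips to a regular one is standard.
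\end{proposition}

\begin{proof}
No simplex of $T$ contains $C_+$, because $C_-\in T$ and the cones over $C_+$ and $C_-$ meet in their relative interiors. So we may define
$$ \cS=\{(J,\tau_C):J\in L\}\ \cup\ \{(S\setminus C,\ \cone(S\cap C)):\ S\in T,\ C_-\not\subset S\}. $$
This set is closed under passing to subsets and faces. We have $\cS(T_+)=T$ and $\cS(T_-)=T'$, so it is a join pattern. Now apply Lemmas \ref{l:join} and \ref{l:circuit}.
\end{proof}

\subsection{Extending from a face}
Fix a face $\tau\le\sigma$. We construct a section of $r_\tau$ whose effect on any other face $\rho$ depends only on $\rho\cap\tau$.

Order the marked points that lie on rays of $\sigma$, putting those outside $\tau$ first. For each face $\rho\le\sigma$ define a set of pairs $\cS_\rho$, by induction on $\dim\rho$. If $\rho\le\tau$, put $\cS_\rho=\{(\emptyset,\kappa):\kappa\le\rho\}$. Otherwise let $a$ be the first of the ordered points that lies in $\rho$. Then $a\notin\tau$, and we put
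\begin{equation}\label{eq:pull}
\cS_\rho=\bigcup_{\rho'<\rho,\ a\notin\rho'}\big\{(J,\kappa),\ (J\cup\{a\},\kappa):\ (J,\kappa)\in\cS_{\rho'}\big\}.
\end{equation}

We claim that for $\rho_1\le\rho$,
\begin{equation}\label{eq:res}
\cS_{\rho_1}=\{(J,\kappa)\in\cS_\rho:\ J\subset\rho_1,\ \kappa\le\rho_1\}.
\end{equation}
This is clear if $\rho\le\tau$. Otherwise, by induction, the pairs of $\cS_{\rho'}$ that lie in $\rho_1$ form $\cS_{\rho'\cap\rho_1}$. If $a\notin\rho_1$, the union of these sets is $\cS_{\rho_1}$. If $a\in\rho_1$, then $a$ is also the first point of $\rho_1$, and $\rho'\cap\rho_1$ runs over the faces of $\rho_1$ that miss $a$. So we obtain \eqref{eq:pull} for $\rho_1$. This proves the claim.

Let $T$ be a triangulation of $\rho\cap\tau$, where $\rho\not\le\tau$. By induction and \eqref{eq:res}, the $\cS_{\rho'}$ give compatible triangulations of the faces of $\rho$ that miss $a$. The collection $\cS_\rho(T)$ is the cone from $a$ over these, so it triangulates $\rho$. Hence $\cS_\rho$ is a join pattern from $\rho\cap\tau$ to $\rho$. Lemma \ref{l:join} gives functors
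$$ \iota_\rho:\cG_{\rho\cap\tau}\to\cG_\rho ,$$
and $\iota_\rho$ is the identity if $\rho\le\tau$.

\begin{proposition}\label{p:section}
The functor $\iota_\sigma:\cG_\tau\to\cG_\sigma$ sends standard triangulations to standard triangulations. For every face $\rho\le\sigma$,
\begin{equation}\label{eq:commute}
r_\rho\circ\iota_\sigma=\iota_\rho\circ r_{\rho\cap\tau}.
\end{equation}
In particular, $r_\tau\circ\iota_\sigma$ is the identity.
\end{proposition}

\begin{proof}
By \eqref{eq:res}, the preimage of $\cA_\rho$ under $\cY_{\cS_\sigma}\to\cA_\sigma$ is $\cY_{\cS_\rho}$. Its morphism to $\cA_\tau$ factors through $\cA_{\rho\cap\tau}$. So both sides of \eqref{eq:commute} are base change along $\cY_{\cS_\rho}\to\cA_\tau$, with the result regarded as $\cA_\rho$-linear.

Let $P$ be the pulling triangulation of $\tau$ for the chosen order. It is obtained by coning from the first point over the pulling triangulations of the faces that miss it. By \eqref{eq:pull}, $\iota_\sigma(P)$ is the pulling triangulation of $\sigma$. Pulling triangulations are regular \cite[\S 4.3]{DRS}. A standard triangulation $T$ of $\tau$ is isomorphic to $P$, by Proposition \ref{p:flip}. So $\iota_\sigma(T)$ is isomorphic to the regular triangulation $\iota_\sigma(P)$.
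\end{proof}

\subsection{Main Lemma}
We first lift an autoequivalence that is trivial on the boundary of a face.

\begin{lemma}\label{l:lift}
Let $T$ be a standard triangulation of $\sigma$, and let $\tau\le\sigma$. Suppose that $g\in\Aut_{\cG_\tau}(T|_\tau)$ satisfies $r_\kappa(g)=1$ for every $\kappa<\tau$. Then there is $\tilde g\in\Aut_{\cG_\sigma}(T)$ such that
$$ r_\tau(\tilde g)=g,\qquad r_\rho(\tilde g)=1\ \text{ for every face }\rho\text{ that does not contain }\tau . $$
\end{lemma}

\begin{proof}
The triangulation $\iota_\sigma(T|_\tau)$ is standard, by Proposition \ref{p:section}. So there is a morphism $u_0:T\to\iota_\sigma(T|_\tau)$. Its restriction $r_\tau(u_0)$ is an automorphism of $T|_\tau$. Put
$$ u=\iota_\sigma(r_\tau(u_0))^{-1}\circ u_0,\qquad \tilde g=u^{-1}\circ\iota_\sigma(g)\circ u . $$
Since $r_\tau\iota_\sigma$ is the identity, $r_\tau(u)=1$ and $r_\tau(\tilde g)=g$. If $\rho$ does not contain $\tau$, then $\rho\cap\tau<\tau$. By \eqref{eq:commute},
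$$ r_\rho(\tilde g)=r_\rho(u)^{-1}\circ\iota_\rho(r_{\rho\cap\tau}(g))\circ r_\rho(u)=r_\rho(u)^{-1}\circ r_\rho(u)=1. \qedhere $$
\end{proof}

\begin{lemma}\label{l:main}
Let $T$ and $T'$ be standard triangulations of $\sigma$. Suppose given, for each proper face $\tau<\sigma$, a morphism $\Phi_\tau:T|_\tau\to T'|_\tau$ in $\cG_\tau$, such that $r_\kappa(\Phi_\tau)=\Phi_\kappa$ whenever $\kappa\le\tau$. Then there is a morphism $\Phi:T\to T'$ in $\cG_\sigma$ with $r_\tau(\Phi)=\Phi_\tau$ for all $\tau<\sigma$.
\end{lemma}

\begin{proof}
List the proper faces as $\tau_1,\dots,\tau_m$, in order of nondecreasing dimension. We construct morphisms $\Psi_i:T\to T'$ with $r_{\tau_j}(\Psi_i)=\Phi_{\tau_j}$ for all $j\le i$. Proposition \ref{p:flip} provides $\Psi_0$. Given $\Psi_{i-1}$, put
$$ g=r_{\tau_i}(\Psi_{i-1})^{-1}\circ\Phi_{\tau_i}\in\Aut_{\cG_{\tau_i}}(T|_{\tau_i}). $$
Every proper face $\kappa$ of $\tau_i$ occurs earlier in the list. Hence $r_\kappa(g)=\Phi_\kappa^{-1}\circ\Phi_\kappa=1$. Take $\tilde g$ from Lemma \ref{l:lift}, and put $\Psi_i=\Psi_{i-1}\circ\tilde g$. Then $r_{\tau_i}(\Psi_i)=\Phi_{\tau_i}$. No earlier face contains $\tau_i$, so the earlier restrictions are unchanged. Finally, take $\Phi=\Psi_m$.
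\end{proof}

\subsection{Examples}

\begin{example}
Let $\sigma$ be the cone over a unit square. Its four marked points form a circuit with relation $(1,1,-1,-1)$, and $\eta=2$. The two triangulations give the two small resolutions of the conifold. Lemma \ref{l:circuit} is the torus-equivariant equivalence of the Atiyah flop.
\end{example}

\begin{example}\label{e:prism}
Let $\sigma$ be the cone over a prism $F\times[0,1]$, where $F$ is a triangle. Encode the diagonal from $(i,0)$ to $(j,1)$ by orienting the edge of $F$ as $i\to j$. The six triangulations of the prism correspond to the six acyclic orientations of $F$. The two cyclic orientations do not occur.

Let $T$ correspond to $1\to2\to3$ and $1\to3$, and let $\tau$ be the square over the edge $\{1,3\}$. The diagonal of $\tau$ cannot be flipped in $T$, since reversing $1\to3$ creates a cycle. The pattern $\cS_\sigma$ cuts the prism into a tetrahedron and a pyramid over $\tau$, and there the diagonal can be flipped.

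The morphism $u$ in Lemma \ref{l:lift} moves $T$ to a triangulation of this kind. In doing so it changes the diagonal of another square. The lift $\tilde g=u^{-1}\iota_\sigma(g)u$ is still trivial over that square, because $u$ cancels against $u^{-1}$ there. So it does not matter whether this change of diagonal would be allowed by a neighboring cone.
\end{example}

\section{The conjecture for cone complexes}\label{s:global}

Let $\Sigma$ and $\Sigma'$ be triangulations of a marked complex $\Delta$. A \emph{compatible family} consists of morphisms $\Phi_\sigma:\Sigma|_\sigma\to\Sigma'|_\sigma$ in $\cG_\sigma$, one for each $\sigma\in\Delta$, such that $r_\tau(\Phi_\sigma)=\Phi_\tau$ for all $\tau\le\sigma$.

\begin{proposition}\label{p:family}
If $\Sigma$ and $\Sigma'$ are standard on every cone, then a compatible family exists.
\end{proposition}

\begin{proof}
Choose the $\Phi_\sigma$ in order of nondecreasing dimension, using Lemma \ref{l:main} at each step.
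\end{proof}

A compatible family involves only isomorphism classes. The next result shows that no further coherence is needed. For a nonempty subcomplex $\Gamma\subset\Delta$, put
$$ W_\Gamma=\cA_{\Sigma|_\Gamma}\times_{\cA_\Gamma}\cA_{\Sigma'|_\Gamma}. $$
We identify a cone with the subcomplex of its faces. By \eqref{eq:BFN}, $\Phi_\sigma$ has a kernel $K_\sigma\in D(W_\sigma)$, well defined up to isomorphism.

\begin{proposition}\label{p:glue}
For every compatible family there is $K\in D(W_\Delta)$ with $K|_{W_\sigma}\cong K_\sigma$ for all $\sigma\in\Delta$.
\end{proposition}

\begin{proof}
We first show that the mapping space $\Map(K_\sigma,K_\sigma)$ is the discrete set $\C$ of scalars. Write $T=\Sigma|_\sigma$. Composition with $\Phi_\sigma$ identifies this space with the endomorphisms of the identity functor, that is, with $\Map(\delta_*\cO,\delta_*\cO)$. Here
$$ \delta:\cA_T\to\cA_T\times_{\cA_\sigma}\cA_T $$
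is the diagonal. It is affine, since $\cA_T$ and $\cA_\sigma$ have affine diagonals. So $\delta_*\cO$ lies in the heart of the standard $t$-structure, and the mapping space is discrete. The stack $\cA_T$ is reduced and irreducible. Hence $\delta_*\cO$ embeds in the direct image of its restriction to the open point. An endomorphism is therefore determined by its value at that point, which is a scalar.

Let $\cF(\Gamma)$ be the $\infty$-groupoid of objects of $D(W_\Gamma)$ whose restriction to $W_\sigma$ is isomorphic to $K_\sigma$ for each $\sigma\in\Gamma$. Since $W_0=\Spec\C$ and $K_0=\C$, we have $\cF(0)=B\C^*$, where $\C^*$ is discrete. We claim that the restriction $\cF(\Gamma)\to\cF(0)$ is an equivalence for every $\Gamma$.

If $\Gamma$ is a single cone $\sigma$, then $\cF(\sigma)$ is the component of $K_\sigma$, by compatibility. The claim follows from the first paragraph. Otherwise choose a maximal cone $\sigma\in\Gamma$. Zariski descent gives
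$$ \cF(\Gamma)\simeq\cF(\Gamma\setminus\{\sigma\})\times_{\cF(\partial\sigma)}\cF(\sigma). $$
By induction on the number of cones, all three terms on the right restrict equivalently to $\cF(0)$. Hence so does their fiber product. In particular $\cF(\Delta)$ is nonempty.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{t:main}
Let $q:Z\to\cA_\Delta$ be as in Section \ref{ss:geom}. Let $\Sigma$ and $\Sigma'$ be triangulations of $\Delta$ that are standard on every cone. Then there is a kernel on $\cX_\Sigma\times_Z\cX_{\Sigma'}$ that defines a $Z$-linear equivalence
$$ D^b\Coh(\cX_\Sigma)\simeq D^b\Coh(\cX_{\Sigma'}). $$
It is the identity over the dense open set $q^{-1}(\cA_0)$.
\end{theo}

\begin{proof}
Take $K$ from Propositions \ref{p:family} and \ref{p:glue}, and pull it back to
$$ Z\times_{\cA_\Delta}W_\Delta=\cX_\Sigma\times_Z\cX_{\Sigma'}. $$
Let $\Phi:D(\cX_\Sigma)\to D(\cX_{\Sigma'})$ be the integral transform. It commutes with restriction to open subsets of $Z$.

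Cover $Z$ by finitely many affine open sets, each mapping into some $\cA_\sigma$. Their intersections are again affine. Over any of these sets or intersections, all stacks involved are perfect, and $\Phi$ is the base change of some $\Phi_\sigma$. So $\Phi$ is a linear equivalence there. By Zariski descent it is a $Z$-linear equivalence.

Over each of the affine open sets, $\Phi$ and its inverse preserve compact objects, which are the perfect complexes. Being perfect is a local property, so $\Phi$ identifies the perfect complexes on $\cX_\Sigma$ and $\cX_{\Sigma'}$. Both stacks are smooth, so these are the bounded derived categories of coherent sheaves. The last assertion holds because $K_0=\C$.
\end{proof}

When the cones are small, no projectivity of any kind is needed.

\begin{corollary}\label{c:small}
Suppose that each cone $\sigma\in\Delta$ satisfies $\dim\sigma\le3$ or $|A_\sigma|\le\dim\sigma+3$. Then all the resolutions $\cX_\Sigma$ are derived equivalent, linearly over $Z$.
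\end{corollary}

\begin{proof}
All triangulations of such a cone are joined by flips. For point sets of dimension at most two see \cite[Chapter 3]{DRS}. For at most $d+4$ points in dimension $d$ see \cite{AS} and \cite[\S 5.5]{DRS}. So they are standard, by Proposition \ref{p:flip}.
\end{proof}

\subsection{Iterated subdivisions}
A \emph{subdivision} of $\Delta$ is a marked complex $\Delta'$ whose cones subdivide those of $\Delta$, with the induced lattices, and whose marked points are among those of $\Delta$. It is \emph{regular on $\sigma\in\Delta$} if its maximal cones inside $\sigma$ are the domains of linearity of a convex function. A triangulation of $\Delta'$ is also a triangulation of $\Delta$.

\begin{proposition}\label{p:refine}
Let $\Delta'$ be a subdivision of a marked cone $\sigma$. Let $T$ and $T'$ be triangulations of $\Delta'$ that are standard on every cone of $\Delta'$. Then $T$ and $T'$ are isomorphic in $\cG_\sigma$.
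\end{proposition}

\begin{proof}
Apply Propositions \ref{p:family} and \ref{p:glue} to $\Delta'$. The resulting kernel defines an $\cA_{\Delta'}$-linear functor $D(\cA_T)\to D(\cA_{T'})$. It is an equivalence over each $\cA_\rho$ with $\rho\in\Delta'$. These open substacks cover $\cA_{\Delta'}$ and are closed under intersection. So the functor is an equivalence. It is $\cA_\sigma$-linear through $\cA_{\Delta'}\to\cA_\sigma$, and it is the identity over the open point.
\end{proof}

\begin{corollary}\label{c:tower}
Let $\Delta=\Delta_0,\Delta_1,\dots,\Delta_r=\Sigma$ be successive subdivisions ending in a triangulation. Suppose that each $\Delta_{i+1}$ is regular on every cone of $\Delta_i$. Then $\Sigma$ is standard on every cone of $\Delta$. Hence any two resolutions obtained in this way are derived equivalent, linearly over $Z$.
\end{corollary}

\begin{proof}
Induct on $r$. The case $r\le1$ is clear. By induction, $\Sigma$ is standard on every cone of $\Delta_1$. Fix $\sigma\in\Delta$, and a convex function that defines $\Delta_1|_\sigma$. Perturb its values at the marked points of $\Delta_1$ slightly and generically. This gives a regular triangulation $T'$ of $\sigma$ that is a triangulation of $\Delta_1|_\sigma$. It is regular on every cone of $\Delta_1|_\sigma$. By Proposition \ref{p:refine}, $\Sigma|_\sigma$ is isomorphic to $T'$. The last statement follows from Theorem \ref{t:main}.
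\end{proof}

The subdivisions of a marked cone $\sigma$, other than $\sigma$ with its full marking, form a poset under refinement. It is called the \emph{Baues poset}.

\begin{corollary}\label{c:baues}
Suppose that some marked cone has a nonstandard triangulation. Choose such a cone $\sigma$ with $|A_\sigma|$ minimal. Then no connected component of its Baues poset contains both a standard and a nonstandard triangulation.
\end{corollary}

\begin{proof}
Let $\Delta'$ be an element of the poset. Each of its cones has fewer marked points than $\sigma$, so it has only standard triangulations. By Proposition \ref{p:refine}, all triangulations of $\Delta'$ are isomorphic in $\cG_\sigma$. Every element of the poset has a triangulation, obtained by pulling. So comparable elements have a triangulation in common, and the isomorphism class is constant on connected components.
\end{proof}

\begin{remark}
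Baues posets can be disconnected, even for configurations that are not circuits \cite{Sa06}. So Corollary \ref{c:baues} does not prove that every triangulation is standard.
\end{remark}

\subsection{Examples}

\begin{example}
We give a resolution that admits no toric flop over $Z$. Let $\Gamma$ be the simplicial complex on $\Z/7$ generated by the triangles
$$ \{i,\ i+s,\ i+2s\},\qquad i\in\Z/7,\quad s\in\{1,2,4\}. $$
Fix $k\ge1$, and let $Q$ be a unimodular simplex with vertices $0,\dots,k$. Regard $\Gamma$ as a subcomplex of a unimodular $6$-simplex. Let $\Delta$ be the fan generated by the cones over $F\times Q$, for $F\in\Gamma$. Its toric variety $Z$ is Gorenstein of dimension $k+7$.

Orient the edges by $i\to i+s$ for $s\in\{1,2,4\}$. This set of residues is closed under doubling. So each triangle is linearly ordered, with long edge $i\to i+2s$. Triangulate $F\times Q$ by the chains in the product of the two linear orders. These staircase triangulations are regular and unimodular \cite[\S 6.2]{DRS}, and they agree on common faces. They define a locally projective resolution $\cX_\Sigma$, which is a smooth variety.

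It is not projective over $Z$. A function $h$ that is strictly convex for $\Sigma$ on each cone would make $h(i,1)-h(i,0)$ decrease strictly along every oriented edge. But $0\to1\to\dots\to6\to0$ is a cycle.

Nor can $\Sigma$ be flipped along any circuit. The circuits of $F\times Q$ have $|C_+|=|C_-|\in\{2,3\}$. For a flip, $C_+$ must be a minimal non-face, and the minimal non-faces of a staircase triangulation are pairs. So the circuit would be a square $e\times\{j,j'\}$. Every edge $e$ of $\Gamma$ is the long edge of some triangle $F$. The flip would then orient the prism $F\times[j,j']$ cyclically, which is impossible by Example \ref{e:prism}.

A linear order on $\Z/7$ gives a second resolution $\cX_{\Sigma'}$, which is projective over $Z$. No sequence of toric flops over $Z$ joins the two. By Theorem \ref{t:main} they are derived equivalent.
\end{example}

\begin{example}
Let $P$ be the regular $24$-cell, marked by its vertices and its center. Let $\sigma$ be the six-dimensional cone over $P\times[0,1]$, with its $50$ marked points. Santos \cite{Sa05} constructs triangulations of $\sigma$ that are not joined by flips to a regular one. He cuts each octahedral facet of $P$ along a diagonal, cones from the center, and triangulates the resulting prisms by a locally acyclic orientation.

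Such a triangulation is reached in three steps:
\begin{enumerate}
\item subdivide $P\times[0,1]$ into the products of $[0,1]$ with the pyramids over the facets of $P$;
\item subdivide each of these using the diagonal of its octahedron;
\item triangulate each prism over a simplex.
\end{enumerate}
Each step is regular on every cell of the preceding one. By Corollary \ref{c:tower} the triangulation is standard. So the corresponding resolution of the affine variety $U_\sigma$ is derived equivalent to the projective toric crepant resolutions, although no sequence of flips reaches them.
\end{example}

\appendix
\section{Toroidal varieties and hypersurfaces}

The proofs use $Z$ only through the morphism $q:Z\to\cA_\Delta$. We describe three situations in which it exists and is smooth.

First let $Z$ be a toric variety with fan $\Delta$ and torus $\T$. Then $[Z/\T]=\cA_\Delta$. If $Z$ is $\Q$-Gorenstein, there is a function $\psi$, linear on each cone, that equals $1$ on the primitive ray generators. We mark the lattice points with $\psi=1$. The chart of \eqref{eq:X} attached to a simplex $S\in\Sigma$ is
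$$ [(\C^S\times\T)/(\C^*)^S], $$
which is the usual chart of a toric Deligne--Mumford stack \cite{BCS}. The morphism $\pi:\cX_\Sigma\to Z$ is proper, since the two fans have the same support. Let $\partial Z$ and $\partial\cX_\Sigma$ be the reduced toric boundaries. We always have
$$ \pi^*(K_Z+\partial Z)=K_{\cX_\Sigma}+\partial\cX_\Sigma . $$
Also $\pi^*\partial Z=\partial\cX_\Sigma$, because $\psi=1$ at every point used by $\Sigma$. So $\pi$ is crepant. These properties are smooth-local on $\cA_\Delta$. They therefore hold for every smooth $q$.

Next let $Z$ be a $\Q$-Gorenstein toroidal embedding without self-intersection, and let $\Delta$ be its cone complex \cite[Chapter II]{KKMS}. Near a stratum, the effective Cartier divisors supported on the boundary form the monoid dual to a cone $\sigma$. They define a morphism to $\cA_\sigma$. These morphisms glue, and the result is smooth because $Z$ is log smooth; see \cite{Ol, AW}. We mark $\Delta$ as before. The $\cX_\Sigma$ are then the toroidal crepant resolutions of $Z$.

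Finally let $Z$ be a nondegenerate hypersurface in a Gorenstein toric variety $X$, in the sense of \cite{Ba}. Since $Z$ is transverse to all orbits, the morphism $Z\to[X/\T]$ is smooth. Its image is $\cA_\Delta$, where $\Delta$ consists of the cones whose orbits meet $Z$. For Batyrev's Calabi--Yau hypersurfaces, these are cones over faces of codimension at least two of a reflexive polytope. Thus any two triangulations that are regular on each such face give derived equivalent Calabi--Yau orbifolds, whether or not these orbifolds are projective.

\end{document}
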